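\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\RSD}{\mathit{RSD}}

\begin{document}

\title{\textbf{Strategy-Proof Random Social Choice with Ties: No Improvement without Losers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the choice of a lottery over public alternatives when agents may report ties. Random serial dictatorship (RSD) is strategy-proof and ex-post efficient, but its lottery may be stochastically dominated. We show that no part of this loss can be recovered: for any numbers of agents and alternatives, no strategy-proof mechanism dominates RSD. More strongly, any strategy-proof mechanism which is not welfare-equivalent to RSD makes some agent, at some profile, strictly worse off in terms of stochastic dominance. The same holds with any strategy-proof and ex-post efficient mechanism in place of RSD, although such mechanisms need not be lotteries over deterministic strategy-proof ones. No invariance or fairness condition is imposed. The conclusion fails under weak strategy-proofness, on the dichotomous domain, and for cardinal mechanisms. For the corresponding question on assigning $n$ objects to $n$ agents we obtain only a partial result.
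\end{abstract}

\section{Introduction}

Many collective decisions are taken without money, and lotteries are then the usual way of treating agents fairly. For strict preferences the theory is well understood. Gibbard (1977) showed that, with at least three alternatives, random dictatorships are the only strategy-proof and ex-post efficient mechanisms. Their lotteries cannot be improved in terms of stochastic dominance. Ties, however, arise whenever an agent cares about only some aspects of a decision.

The standard extension of random dictatorship to ties is random serial dictatorship (RSD). Agents are ordered at random, and each keeps her best alternatives among those left by her predecessors. RSD is strategy-proof and ex-post efficient, but another lottery may stochastically dominate its outcome for all agents (Bogomolnaia and Moulin, 2001; Bogomolnaia, Moulin and Stong, 2005; Aziz, Brandl, Brandt and Brill, 2018). This inefficiency cannot be removed completely by an anonymous and neutral mechanism, even under weak strategy-proofness. Brandl, Brandt and Suksompong (2016) proved this for extensions of random dictatorship, and Brandl, Brandt, Eberl and Geist (2018) proved it in general. These results leave open whether it can be removed in part. Is there a strategy-proof mechanism which is always at least as good as RSD for everybody, and sometimes better?

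For the assignment of objects this question goes back to Zhou (1990), and the answer depends on the market. RSD is dominated when agents have outside options (Erdil, 2014) and in most markets with unequal numbers of agents and objects (Ben Zaquen and Holzman, 2026; Cs\'aji and Pej\'o, 2026). With equal numbers, Basteck and Ehlers (2025) showed that no strategy-proof mechanism satisfying an additional condition, bounded invariance, dominates RSD. None of these results decides the question for public alternatives. Assignment problems are subdomains of that model, and an improvement on a subdomain need not extend to the full domain.

We answer the question on the full domain of weak orders, for all numbers of agents and alternatives and without any additional condition. Let $f$ be strategy-proof and ex-post efficient, and let $g$ be strategy-proof. Then either every agent is always indifferent between $f$ and $g$, or at some profile some agent's lottery under $f$ strictly stochastically dominates her lottery under $g$. Thus RSD is undominated whether lotteries are compared by stochastic dominance, lexicographically, or by expected utility. To our knowledge, even the first of these statements was not known.

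We also determine the limits of this result. First, unlike for strict preferences, the mechanisms it covers need not be lotteries over deterministic strategy-proof mechanisms. Second, RSD \emph{is} dominated if strategy-proofness is weakened, if only dichotomous preferences are admissible, or if cardinal utilities are elicited. Finally, we turn to the assignment of $n$ objects to $n$ agents. We do not settle that problem, but we exclude a natural class of improvements for every $n$.

Section \ref{model} sets up the model. Section \ref{main} states the main theorem and Section \ref{limits} its limits. Section \ref{assign} treats random assignment, and Section \ref{concl} offers final comments. Longer proofs are collected in the Appendix.

\section{Model}\label{model}

There is a set $N=\{1,\ldots,n\}$ of agents and a finite set $A$ of alternatives. Agent $i$ has a complete and transitive preference $R_i$ over $A$. It is \emph{strict} if all its indifference classes are singletons, and \emph{dichotomous} if it has at most two indifference classes. A \emph{top set} of $R_i$ is a set $\{y\in A: yR_ix\}$ with $x\in A$. We write $\mathcal{R}^N$ for the set of all profiles $R=(R_1,\ldots,R_n)$.

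For $p\in\mathbb{R}^A$ and $B\subseteq A$ let $p(B)=\sum_{x\in B}p(x)$, and let $e_x$ be the unit vector of $x$. For lotteries $p,q\in\Delta(A)$, we say that $p$ \emph{$R_i$-dominates} $q$ if $p(B)\geq q(B)$ for every top set $B$ of $R_i$. It does so \emph{strictly} if one of these inequalities is strict. If all are equalities, $p$ and $q$ are \emph{$R_i$-equivalent}. This means that they give the same probability to each indifference class of $R_i$. For strict $R_i$ it means $p=q$.

A \emph{mechanism} is a function $f:\mathcal{R}^N\to\Delta(A)$. It is \emph{strategy-proof} if $f(R)$ $R_i$-dominates $f(R_i',R_{-i})$ for all $R$, $i$ and $R_i'$. It is \emph{weakly strategy-proof} if $f(R_i',R_{-i})$ never strictly $R_i$-dominates $f(R)$. It is \emph{ex-post efficient} if $f(R)(x)=0$ whenever some $y$ is weakly preferred to $x$ by all agents and strictly by one. It is \emph{deterministic} if it always selects one alternative with probability one.

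Mechanisms $f$ and $g$ are \emph{welfare-equivalent} if $f(R)$ and $g(R)$ are $R_i$-equivalent for all $R$ and $i$. We say that $g$ \emph{dominates} $f$ if $g(R)$ $R_i$-dominates $f(R)$ for all $R$ and $i$, and strictly so for some $R$ and $i$.

Given an order $\pi$ of the agents, let $A_0=A$ and let $A_k$ be the set of best elements of $A_{k-1}$ for the $k$-th agent in $\pi$. The serial dictatorship for $\pi$ selects the uniform lottery on $A_n$, and RSD is the average of the $n!$ serial dictatorships. Let $B$ be a top set of an agent. If $B$ meets the set left at her turn, then truth-telling yields an outcome in $B$ for sure. Otherwise no report does. Hence each serial dictatorship is strategy-proof, and so is RSD. All of them are ex-post efficient.

The following observation is standard (cf.\ Gibbard, 1977).

\begin{lemma}\label{top}
If $f$ is strategy-proof and $B$ is a top set of both $R_i$ and $R_i'$, then $f(R)(B)=f(R_i',R_{-i})(B)$. In particular, if $R_i$ and $R_i'$ are strict and differ by a swap of adjacent alternatives $x$ and $y$, then $f(R_i',R_{-i})-f(R)$ is a multiple of $e_x-e_y$.
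\end{lemma}

\noindent\textbf{Proof.} For the first claim, apply strategy-proofness at $R_i$ and at $R_i'$. In the second claim the two preferences share all top sets except the one separating $x$ from $y$. So every other alternative keeps its probability.\hfill$\square$\medskip

We use two classical theorems, both for at least three alternatives.\medskip

\noindent\textbf{Random dictatorship theorem} (Gibbard, 1977). \emph{Let $f$ be strategy-proof and ex-post efficient on the domain of all strict profiles. Then there are weights $\alpha_i\geq0$ summing to one such that $f(R)=\sum_i\alpha_ie_{top(R_i)}$ for every strict $R$, where $top(R_i)$ is the best alternative of $R_i$.}\medskip

\noindent\textbf{Dictatorship theorem} (Gibbard, 1973; Satterthwaite, 1975). \emph{Let $f$ be deterministic and strategy-proof on $\mathcal{R}^N$, and let every alternative be selected at some profile. Then there is an agent such that $f$ always selects one of her best alternatives.}

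\section{Constrained efficiency}\label{main}

Consider five agents with dichotomous preferences over $\{a,b,c,d\}$, where a $1$ marks the alternatives in the upper class:
\begin{equation}\label{ex}
\begin{array}{c|cccc}
 & a & b & c & d\\ \hline
\text{agent }1 & 1&0&1&0\\
\text{agent }2 & 1&0&0&1\\
\text{agent }3 & 0&1&1&0\\
\text{agent }4 & 0&1&0&1\\
\text{agent }5 & 1&1&0&0\\ \hline
\RSD & \frac{11}{30}&\frac{11}{30}&\frac{2}{15}&\frac{2}{15}
\end{array}
\end{equation}
The lottery $\frac12e_a+\frac12e_b$ leaves agents 1 to 4 indifferent. It raises agent 5's probability of her upper class from $\frac{11}{15}$ to $1$. Our main theorem implies that no strategy-proof mechanism realizes any fraction of this gain without hurting somebody at another profile.

\begin{definition}
Mechanism $g$ \emph{has a loser} relative to $f$ if there are a profile $R$ and an agent $i$ such that $f(R)$ strictly $R_i$-dominates $g(R)$.
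\end{definition}

A loser is worse off for every utility function representing her preference. Having no loser is therefore a weak requirement. It permits the two lotteries to be incomparable for any number of agents.

\begin{theorem}\label{thm1}
Let $f$ be strategy-proof and ex-post efficient, and let $g$ be strategy-proof. Then either $g$ is welfare-equivalent to $f$, or $g$ has a loser relative to $f$.
\end{theorem}

The proof, in Appendix \ref{A}, is by induction on the number of agents who report ties. Any such agent could break her ties, so by induction she is indifferent between $f$ and $g$. This prevents $g-f$ from responding to the remaining agents, except within sets of alternatives among which all agents with ties are indifferent. Ex-post efficiency then shows that no probability moves between these sets. Within each set we are back to strict preferences.

\begin{corollary}\label{cor}
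No strategy-proof mechanism dominates a strategy-proof and ex-post efficient mechanism. In particular, no strategy-proof mechanism dominates RSD.
\end{corollary}

\begin{remark}\rm
Let agents compare lotteries by any criterion under which strict stochastic dominance implies strict preference, for example lexicographically or by expected utility. By Theorem \ref{thm1}, if no agent ever strictly prefers RSD to a strategy-proof mechanism $g$, then $g$ is welfare-equivalent to RSD.
\end{remark}

\begin{remark}\rm
The proof only changes reports to strict ones. Hence Theorem \ref{thm1} holds on every product domain in which each agent may report all strict preferences, whichever ties are admitted in addition.
\end{remark}

\section{Perturbations of RSD}\label{limits}

Throughout this section $n\geq5$ and $|A|\geq4$. Following an idea of Erdil (2014), we perturb RSD where its incentive constraints have slack. Fix distinct $a,b,c,d\in A$. As in (\ref{ex}), let
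\[
E_1=\{a,c\},\quad E_2=\{a,d\},\quad E_3=\{b,c\},\quad E_4=\{b,d\},
\]
and let $G_i$ be the dichotomous preference with upper class $E_i$. A profile is \emph{special} if $R_i=G_i$ for all $i\leq4$. Put
\[
w=e_a+e_b-e_c-e_d,\qquad \varepsilon=\frac{1}{2\cdot n!},
\]
so that $w(E_i)=0$ for all $i\leq4$. For a $\{0,1\}$-valued function $\lambda$ of the reports of agents $5,\ldots,n$, define
\[
g^{\lambda}(R)=
\begin{cases}
\RSD(R)+\varepsilon\lambda w & \text{if $R$ is special,}\\
\RSD(R) & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{slack}
For every $\lambda$, $g^\lambda$ is an ex-post efficient mechanism and satisfies the strategy-proofness constraints of agents $1,\ldots,4$.
\end{lemma}

For strict preferences, every strategy-proof and ex-post efficient mechanism is a fixed lottery over deterministic strategy-proof mechanisms. With ties this is false, so Theorem \ref{thm1} covers more than such lotteries.\footnote{See Pycia and \"Unver (2015) for failures of decomposability in other environments.}

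\begin{proposition}\label{dec}
There is a strategy-proof and ex-post efficient mechanism which is not welfare-equivalent to any lottery over deterministic strategy-proof mechanisms.
\end{proposition}

The same construction shows that Corollary \ref{cor} depends on the incentive notion, on the domain, and on ordinality.

\begin{proposition}\label{sharp}
\begin{itemize}
\item[(i)] A weakly strategy-proof and ex-post efficient mechanism dominates RSD.
\item[(ii)] On the domain of dichotomous preferences, a strategy-proof and ex-post efficient mechanism dominates RSD.
\item[(iii)] If agents report utility vectors, there is an ex-post efficient mechanism under which truth-telling maximizes expected utility, every agent's expected utility is always at least that under RSD, and some agent's is sometimes higher.
\end{itemize}
\end{proposition}

The proofs are in Appendix \ref{B}.

\section{Random assignment}\label{assign}

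In this section $n$ agents have strict preferences over a set $O$ of $n$ objects, and each agent receives one object. A mechanism $f$ selects a lottery over assignments, and $f_i(R)\in\Delta(O)$ is the induced lottery of agent $i$. Strategy-proofness and dominance refer to these individual lotteries. Ex-post efficiency requires every assignment in the support to be Pareto efficient.

Theorem \ref{thm1} does not apply here, since an agent cannot break ties between assignments which give her the same object. Among strategy-proof, ex-post efficient mechanisms treating equals equally, RSD is undominated for $n\leq5$, and the case $n\geq6$ is open (Ben Zaquen and Holzman, 2026; Cs\'aji and Pej\'o, 2026). For general $n$, the known results concern boundedly invariant mechanisms (Basteck and Ehlers, 2025) and improvements confined to a fixed pair of agents (Cs\'aji and Pej\'o, 2026).

Let $f$ and $g$ be strategy-proof. The \emph{gain} of agent $i$ on a nonempty set $B\subseteq O$ is
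\[
d_i(B,R_{-i})=g_i(R_i,R_{-i})(B)-f_i(R_i,R_{-i})(B),
\]
where $R_i$ is any preference with top set $B$. By the argument of Lemma \ref{top}, the choice of $R_i$ does not matter. Set $d_i(\emptyset,R_{-i})=0$.

\begin{definition}
Mechanism $g$ has \emph{first-choice gains} over $f$ if, whenever $d_i(B,R_{-i})>0$, there is $x\in B$ with $d_i(\{x\},R_{-i})>0$.
\end{definition}

That is, an agent who gains on a set would also gain on one of its objects by ranking that object first. This holds, for instance, if $g$ arises from $f$ by offering each agent exchanges of one object for another, in amounts which depend arbitrarily on the others' reports, and carrying out those she likes. The improvements of Cs\'aji and Pej\'o (2026) for markets with more agents than objects have this form.

\begin{theorem}\label{thm2}
Let $f$ be a strategy-proof and ex-post efficient mechanism for $n$ agents and $n$ objects. No strategy-proof mechanism with first-choice gains over $f$ dominates $f$.
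\end{theorem}

The proof is in Appendix \ref{C}. It assumes no invariance condition and allows any number of agents to gain.

\section{Conclusion}\label{concl}

When all weak orders are admissible, every strategy-proof and ex-post efficient mechanism lies on the Pareto frontier of the strategy-proof mechanisms. Any strategy-proof change that matters for welfare has an unambiguous loser. A designer who wants a Pareto improvement over RSD must therefore change the model, and Proposition \ref{sharp} gives three ways of doing so.

For $n\geq6$ agents and as many objects, we have not determined whether RSD is dominated. By Theorem \ref{thm2}, an improvement would have to give some agent a gain on a set of objects, but no gain on any of these objects when she ranks it first.

\appendix
\begin{center}\textbf{APPENDIX.}\end{center}

\section{Proof of Theorem \ref{thm1}}\label{A}

Suppose that $g$ has no loser relative to $f$. We show that $f(R)$ and $g(R)$ are $R_i$-equivalent for all $i$, by induction on the number of agents whose preference in $R$ is not strict.

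Fix $R$, let $M$ be the set of these agents, and let $S=N\setminus M$. Assume the claim for all profiles with fewer than $|M|$ such agents. This assumption is vacuous if $M=\emptyset$. We keep $R_M$ fixed. For a profile $Q$ of strict preferences of the agents in $S$, write
\[
D(Q)=g(R_M,Q)-f(R_M,Q).
\]

Let $i\in M$ and let $R_i'$ be a strict preference obtained by breaking the ties in $R_i$. By the induction hypothesis, $f$ and $g$ select the same lottery at $(R_i',R_{M\setminus\{i\}},Q)$. Every top set of $R_i$ is a top set of $R_i'$. So Lemma \ref{top} gives
\begin{equation}\label{null}
D(Q)(I)=0\quad\text{for all $Q$, all $i\in M$ and all indifference classes $I$ of $R_i$.}
\end{equation}
This proves the claim for the agents in $M$. If $S=\emptyset$ we are done. Otherwise we show that $D(Q)=0$ for all $Q$.

Partition $A$ into \emph{cells}, where two alternatives belong to the same cell if every agent in $M$ is indifferent between them. If $M=\emptyset$, the only cell is $A$.\medskip

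\noindent\textit{Claim 1: For each cell $C$, the number $\delta_C=D(Q)(C)$ does not depend on $Q$. The restriction of $D(Q)$ to $C$ depends only on how the agents in $S$ rank $C$.}\medskip

Let an agent in $S$ swap adjacent alternatives $x$ and $y$. By Lemma \ref{top}, applied to $f$ and to $g$, the vector $D$ changes by $t(e_x-e_y)$ for some real $t$. If $x$ and $y$ lie in different cells, then some indifference class of some agent in $M$ contains $x$ but not $y$, and (\ref{null}) gives $t=0$. Hence a swap never changes $D(Q)(C)$, and it changes the restriction of $D(Q)$ to $C$ only if $x,y\in C$. Any strict preference can be turned into any other by adjacent swaps of pairs on which the two disagree. Claim 1 follows.\medskip

\noindent\textit{Claim 2: For each cell $C$ we have $\delta_C=0$. Moreover, $D(Q)$ vanishes on $C$ whenever all agents in $S$ rank $C$ in the same way.}\medskip

Number the cells $C_1,\ldots,C_k$ so that $\delta_{C_1}\leq\cdots\leq\delta_{C_k}$. These numbers sum to zero, so $\delta_{C_1}+\cdots+\delta_{C_p}\leq0$ for every $p$. Choose an arbitrary strict order within each cell. Let $Q$ be the profile in which every agent in $S$ ranks $C_1$ first, then $C_2$, and so on, using the chosen orders.

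Since $S\neq\emptyset$, the best alternative of a cell Pareto dominates every other alternative $x$ of that cell at $(R_M,Q)$. So $f$ gives $x$ probability zero, and $D(Q)(x)\geq0$. A top set $B$ of the common preference consists of $C_1,\ldots,C_{p-1}$ and a nonempty initial segment of $C_p$, for some $p$. Therefore
\[
D(Q)(B)=\delta_{C_1}+\cdots+\delta_{C_p}-D(Q)(C_p\setminus B)\leq0 .
\]
If one of these inequalities were strict, the agents in $S$ would be losers. Hence all are equalities, and $D(Q)=0$. The orders within the cells were arbitrary, so Claim 2 follows from Claim 1.\medskip

\noindent\textit{Claim 3: For each cell $C$ and every $Q$, $D(Q)$ vanishes on $C$.}\medskip

Fix a strict order of $A\setminus C$. By Claim 1 it suffices to consider the set $\mathcal{Q}$ of profiles in which every agent in $S$ ranks $C$ first, in any order, followed by $A\setminus C$ in the fixed order. For $Q\in\mathcal{Q}$, Claim 2 shows that $D(Q)$ vanishes outside $C$ and that $D(Q)(C)=0$. This settles the case $|C|=1$.

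Let $|C|=2$ and suppose $D(Q)\neq0$. Then $D(Q)=t(e_y-e_x)$ with $t>0$ and $C=\{x,y\}$. By Claim 2 the agents in $S$ disagree on $C$. So one of them prefers $x$ to $y$, and she is a loser, a contradiction.

Let $|C|\geq3$. By Lemma \ref{top}, $\mu=f(R_M,Q)(C)$ is the same for all $Q\in\mathcal{Q}$, and it equals $g(R_M,Q)(C)$. If $\mu=0$ there is nothing to prove. Otherwise, restrict $f(R_M,Q)$ and $g(R_M,Q)$ to $C$ and divide by $\mu$. This defines mechanisms $f^C$ and $g^C$ for the agents in $S$ on all strict profiles over $C$. Both are strategy-proof, since a top set of an agent's order of $C$ is a top set of her full preference. Also $f^C$ is ex-post efficient, since the agents in $M$ are indifferent within $C$.

Next, $g^C$ is ex-post efficient too. Suppose that all agents in $S$ prefer $x$ to $y$. Let each of them raise $x$ to the top by adjacent swaps. No swap involves $y$, so the probability of $y$ is unchanged. By Lemma \ref{top}, $x$ now has the same probability as at a profile of identical orders with $x$ on top. There $g^C=f^C$ by Claim 2, so this probability is one. Hence $y$ had probability zero.

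By the random dictatorship theorem, $f^C$ and $g^C$ are random dictatorships, with weights $(\alpha_j)_{j\in S}$ and $(\beta_j)_{j\in S}$ respectively. If the weights differ, then $\beta_j<\alpha_j$ for some $j$. Take distinct $x,y\in C$ and $Q\in\mathcal{Q}$ such that $j$ ranks $x$ first and all other agents in $S$ rank $y$ first. Then
\[
D(Q)=\mu(\alpha_j-\beta_j)(e_y-e_x),
\]
and $j$ is a loser, a contradiction. Thus $f^C=g^C$. This proves Claim 3 and completes the induction.\hfill$\square$

\section{Proofs for Section \ref{limits}}\label{B}

\noindent\textbf{Proof of Lemma \ref{slack}.}
Each of $a,b,c,d$ is the unique common element of two of the sets $E_i$. So at a special profile RSD gives each of them probability at least $1/n!$. Hence $g^\lambda(R)$ is a lottery with the same support as $\RSD(R)$, and $g^\lambda$ is ex-post efficient.

Let $i\leq4$. Suppose first that her true preference is $G_i$. Since $w(E_i)=0$, every report gives $E_i$ the same probability as under RSD, and she cannot manipulate.

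Suppose next that her true preference is $R_i'\neq G_i$. Then truth-telling yields the RSD lottery, and we only need to check a misreport leading to a special profile $R$. Let $B$ be a top set of $R_i'$. If $w(B)\leq0$, the constraint for $B$ follows from strategy-proofness of RSD. If $w(B)>0$, then $\varepsilon w(B)\leq1/n!$, and it suffices to show that
\[
\RSD(R_i',R_{-i})(B)\geq\RSD(R)(B)+1/n!.
\]
As each serial dictatorship is strategy-proof, we need only one order whose outcome is surely in $B$ at $(R_i',R_{-i})$ and surely outside $B$ at $R$. Let $z$ be the element of $E_i\cap\{c,d\}$.

If $z\notin B$, let $h\leq4$ be the other agent with $z\in E_h$. An order beginning with $i,h$ selects $z$ at $R$, and an alternative in $B$ at $(R_i',R_{-i})$.

If $z\in B$, then $w(B)>0$ forces $B\cap\{a,b,c,d\}=\{a,b,z\}$. Let $h\leq4$ be the agent with $E_h\cap E_i=\emptyset$. Then $E_h=\{x,y\}$ with $x\in B$ and $y\notin B$. Let $h'\leq4$ be the other agent with $y\in E_{h'}$. An order beginning with $h,i,h'$ selects $y$ at $R$, and $x$ at $(R_i',R_{-i})$.\hfill$\square$\bigskip

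\noindent\textbf{Proof of Proposition \ref{dec}.}
Let $g=g^\lambda$ with $\lambda\equiv1$. The difference $g-\RSD$ does not depend on the report of any agent $j\geq5$. By Lemma \ref{slack}, $g$ is therefore strategy-proof and ex-post efficient.

Fix strict preferences for the agents $j\geq5$. For $i\leq4$, fix a strict preference $G_i'$ obtained by breaking the ties in $G_i$. For $T\subseteq\{1,2,3,4\}$, let $R^T$ be the profile in which $i\leq4$ reports $G_i'$ if $i\in T$ and $G_i$ otherwise. For a mechanism $\phi$ put
\[
\Gamma(\phi)=\sum_{T\subseteq\{1,2,3,4\}}(-1)^{|T|}\phi(R^T).
\]

We claim that $\Gamma(\phi)=0$ if $\phi$ is deterministic, strategy-proof and selects every alternative at some profile. By the dictatorship theorem $\phi$ has a dictator $i$. If $i\geq5$, then $\phi(R^T)$ does not depend on $T$. If $i\leq4$, then the outcome at every $R^T$ lies in $E_i$. Choose $h\leq4$ with $|E_h\cap E_i|=1$. By Lemma \ref{top}, whether the outcome lies in $E_h$ does not depend on whether $h\in T$. So the outcome itself does not depend on this. In both cases the terms of $\Gamma(\phi)$ cancel.

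RSD is a lottery over such mechanisms: draw an order of the agents, and break remaining ties by an independent uniformly random order of $A$. So $\Gamma(\RSD)=0$. Only $R^\emptyset$ is special, hence $\Gamma(g)=\varepsilon w\neq0$.

Now suppose that a lottery $\psi$ over deterministic strategy-proof mechanisms is welfare-equivalent to $g$. Then $\psi=g$ at every profile containing a strict preference. In particular, each mechanism with positive weight in $\psi$ selects $x$ when all agents report the same strict preference with $x$ on top. By the claim, $\Gamma(\psi)=0$. But $\psi=g$ at every $R^T$, so $\Gamma(\psi)=\Gamma(g)\neq0$, a contradiction.\hfill$\square$\bigskip

\noindent\textbf{Proof of Proposition \ref{sharp}.}
In each part, agents $1,\ldots,4$ are indifferent between $g^\lambda$ and RSD. By Lemma \ref{slack} it remains to check the incentives and welfare of agents $j\geq5$ at special profiles.

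(i) Say that $j$ \emph{consents} if $w(B)\geq0$ for every top set $B$ of $R_j$. Let $\lambda=1$ if and only if all $j\geq5$ consent. Then $g^\lambda$ dominates RSD. The improvement is strict when all $j\geq5$ have the dichotomous preference with upper class $\{a,b\}$.

If $j$ consents under her true preference, then for each of her top sets $B$ truth-telling maximizes both the RSD probability of $B$ and $\lambda w(B)$. Otherwise she has a top set $B$ with $w(B)<0$, and truth-telling yields the RSD lottery. A misreport with $\lambda=0$ does not help her, as RSD is strategy-proof. A misreport with $\lambda=1$ strictly lowers the probability of $B$. So $g^\lambda$ is weakly strategy-proof.

(ii) Restrict the mechanism in (i) to dichotomous profiles. There any two lotteries are comparable, so weak strategy-proofness and strategy-proofness coincide. The strict improvement in (i) occurs at a dichotomous profile.

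(iii) Agents report $u_i\in\mathbb{R}^A$. RSD and special profiles are defined by the induced preferences. Let $\lambda=1$ if and only if $u_j\cdot w\geq0$ for all $j\geq5$. Lemma \ref{slack} applies unchanged, since $\lambda$ does not depend on the reports of agents $1,\ldots,4$. For $j\geq5$, truth-telling maximizes both her expected utility from RSD and the additional term $\varepsilon\lambda\,u_j\cdot w$. Under truth-telling this term is nonnegative, and it is positive if $u_k\cdot w>0$ for all $k\geq5$.\hfill$\square$

\section{Proof of Theorem \ref{thm2}}\label{C}

Suppose that $g$ is strategy-proof, has first-choice gains over $f$, and dominates $f$. Then all gains are nonnegative. Agent $i$ is \emph{active on $B$} at $R$ if $B$ is a top set of $R_i$ and $d_i(B,R_{-i})>0$. She stays active on $B$ if she switches to any other preference with top set $B$. A profile is \emph{active} if some agent is active on some set. By dominance, an active profile exists.

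Let $D_i=g_i(R)-f_i(R)$. Since every object is assigned, $\sum_iD_i=0$. If $U$ is the set of objects which $i$ ranks above $x$, then
\begin{equation}\label{marg}
D_i(x)=d_i(U\cup\{x\},R_{-i})-d_i(U,R_{-i}).
\end{equation}

\noindent\textit{Claim 1: If $i$ is active on $B$, then some object outside $B$ is nobody's first choice.}\medskip

Otherwise, for each $x\notin B$ fix an agent $j(x)$ who ranks $x$ first. These agents are distinct, and they differ from $i$, whose first choice is in $B$. Suppose an assignment gives $i$ an object $x_1\notin B$. As long as $x_t\notin B$, let $x_{t+1}$ be the object of $j(x_t)$. This rule is injective and never returns $x_1$. So the sequence has no repetition and ends with some $x_{k+1}\in B$. Giving $x_t$ to $j(x_t)$ for $t\leq k$, and $x_{k+1}$ to $i$, is a Pareto improvement. By ex-post efficiency $f_i(R)(B)=1$, so $i$ cannot be active on $B$. This proves Claim 1.\medskip

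Let $r\geq0$ be the largest number for which there are distinct agents $h_1,\ldots,h_r$, distinct objects $s_1,\ldots,s_r$ and an active profile such that
\begin{itemize}
\item[$(*)$] each $h_p$ ranks $s_p$ first, and $h_1,\ldots,h_r$ rank $W=O\setminus\{s_1,\ldots,s_r\}$ in the same way.
\end{itemize}
Fix these agents, called \emph{holders}, and these objects. Write $Z_p=\{s_1,\ldots,s_p\}$.

We now push $s_1,\ldots,s_r$ to the bottom of the rankings where possible, a device also used by Basteck and Ehlers (2025). An agent \emph{buries} $s_p$ if she ranks it below every object outside $Z_p$. Let $c_p$ be the number of agents who bury $s_p$. Call an active profile satisfying $(*)$ \emph{optimal} if it maximizes $(c_1,\ldots,c_r)$ lexicographically among such profiles. By Claim 1, at any profile satisfying $(*)$,
\begin{equation}\label{bury}
\text{an agent who is active on $B$ buries no $s_q\in B$.}
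\end{equation}

\noindent\textit{Claim 2: At every optimal profile and for every $p\leq r$:
\begin{itemize}
\item[(a)] an agent who is active on a set not containing $s_p$ buries $s_p$;
\item[(b)] $D_i(s_p)=0$ for all $i$;
\item[(c)] no agent other than $h_p$ is active on a set containing $s_p$.
\end{itemize}}

(a) Let $i$ be active on $B$ with $s_p\notin B$. Let her move the objects of $Z_p\setminus B$ to the bottom, with smaller indices lower, and change nothing else. The profile remains active and satisfies $(*)$. She now buries every object of $Z_p\setminus B$, and by (\ref{bury}) she did not bury any object of $Z_p\cap B$ before. So none of $c_1,\ldots,c_{p-1}$ falls. By optimality $c_p$ cannot rise, so she buried $s_p$ already.

(b) Suppose $D_i(s_p)<0$. By (\ref{marg}), $i$ is active on the set $U$ of objects she ranks above $s_p$. By (a), $O\setminus U\subseteq Z_p$, contrary to Claim 1. So $D_i(s_p)\geq0$ for all $i$, and these numbers sum to zero.

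(c) Suppose $j\neq h_p$ is active on $B$ with $s_p\in B$. Let her move $s_p$ to the last position within $B$. The new profile is active and satisfies $(*)$. By (\ref{bury}) no $c_q$ falls, so it is optimal. By (\ref{bury}) again, $j$ does not bury $s_p$ there. Hence (a) gives $d_j(B\setminus\{s_p\},R_{-j})=0$, which also holds if this set is empty. Then $D_j(s_p)>0$ by (\ref{marg}), contradicting (b). This proves Claim 2.\medskip

Take an optimal profile. By (b), each $D_i$ is supported on $W$. For each holder, the partial sums of $D_i$ along the holders' common order of $W$ are nonnegative. If only holders were active, then $D_i=0$ for all other agents, and $\sum_iD_i=0$ would force all these partial sums to vanish. The profile would then not be active.

So some agent $j$ who is not a holder is active on a set $B$, and $B\subseteq W$ by (c). Since $g$ has first-choice gains, $d_j(\{x\},R_{-j})>0$ for some $x\in B$. Let $j$ rank $x$ first and rank $W\setminus\{x\}$ as the holders do (arbitrarily if $r=0$). The resulting profile is active and satisfies $(*)$ with $h_{r+1}=j$ and $s_{r+1}=x$. This contradicts the maximality of $r$.\hfill$\square$

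\section*{References}
\begin{description}
\item Aziz, Haris, Florian Brandl, Felix Brandt and Markus Brill (2018): On the tradeoff between efficiency and strategyproofness. Games and Economic Behavior 110:1--18.
\item Basteck, Christian and Lars Ehlers (2025): On (constrained) efficiency of strategy-proof random assignment. Econometrica 93:569--595.
\item Ben Zaquen, Maor and Ron Holzman (2026): The domain of RSD characterization by efficiency, symmetry, and strategy-proofness. arXiv:2602.01224.
\item Bogomolnaia, Anna and Herv\'e Moulin (2001): A new solution to the random assignment problem. Journal of Economic Theory 100:295--328.
\item Bogomolnaia, Anna, Herv\'e Moulin and Richard Stong (2005): Collective choice under dichotomous preferences. Journal of Economic Theory 122:165--184.
\item Brandl, Florian, Felix Brandt, Manuel Eberl and Christian Geist (2018): Proving the incompatibility of efficiency and strategyproofness via SMT solving. Journal of the ACM 65(2).
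\item Brandl, Florian, Felix Brandt and Warut Suksompong (2016): The impossibility of extending random dictatorship to weak preferences. Economics Letters 141:44--47.
\item Cs\'aji, Gergely and Bal\'azs Pej\'o (2026): Improving random serial dictatorship through correlated lotteries. arXiv:2612.20677.
\item Erdil, Aytek (2014): Strategy-proof stochastic assignment. Journal of Economic Theory 151:146--162.
\item Gibbard, Allan (1973): Manipulation of voting schemes: A general result. Econometrica 41:587--601.
\item Gibbard, Allan (1977): Manipulation of schemes that mix voting with chance. Econometrica 45:665--681.
\item Pycia, Marek and M. Utku \"Unver (2015): Decomposing random mechanisms. Journal of Mathematical Economics 61:21--33.
\item Satterthwaite, Mark A. (1975): Strategy-proofness and Arrow's conditions: Existence and correspondence theorems for voting procedures and social welfare functions. Journal of Economic Theory 10:187--217.
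\item Zhou, Lin (1990): On a conjecture by Gale about one-sided matching problems. Journal of Economic Theory 52:123--135.
\end{description}

\end{document}
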